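\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\Ga{{\bf G}_a}
\def\Gm{{\bf G}_m}
\def\m{{\mathfrak m}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Sharp base change theorems for quotients of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: We give a necessary and sufficient condition for the quotient of a semistable curve by a finite group to commute with every base change. Nothing is assumed about the action or the residue characteristics. For a finite flat group scheme acting on a curve with seminormal fibers, we prove that base change holds as soon as the generic stabilizers of the fibers have no additive character. No other stabilizer, and no other smoothable singularity, can be allowed in this statement.\\

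\noindent
{\bf R\'esum\'e} : Nous caract\'erisons les actions d'un groupe fini sur une courbe semi-stable dont le quotient commute \`a tout changement de base. Pour un sch\'ema en groupes fini et plat op\'erant sur une courbe \`a fibres semi-normales, il suffit que les stabilisateurs g\'en\'eriques des fibres n'aient pas de caract\`ere additif. On ne peut admettre aucun autre stabilisateur, ni aucune autre singularit\'e lissifiable.

\section{Introduction}
Let $S$ be a locally noetherian scheme and $X$ an {\it $S$-curve}: a flat separated $S$-scheme of finite type whose geometric fibers are reduced of pure dimension one. Let $G$ be a finite flat $S$-group scheme acting on $X$. All actions are assumed admissible, that is, $X$ is covered by stable affine open sets lying over affine open sets of $S$. For an equivariant deformation of a curve to induce a deformation of its quotient, one needs the canonical morphism
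\begin{equation}\label{bc}
(X\times_SS')/G\longrightarrow (X/G)\times_SS'
\end{equation}
to be an isomorphism. We say that {\it base change holds} if this is so for every $S'\to S$.

Base change holds for free actions and for groups of invertible order (\cite{KM}, Chapter 7). Using the symmetric functions of Kleiman and L\o nsted \cite{KL}, Bertin and M\'ezard proved it for a finite group acting on a semistable curve, freely on a dense open set of each geometric fiber. More generally, they allow generic stabilizers of order prime to the characteristic (\cite{BM1}, Theorems 1.1 and 3.10). They also have a version for generically free actions of group schemes on smooth curves (\cite{BM1}, \S3.2). They return to the question in \cite{BM2}; we have not had access to that text, and our comparisons are with \cite{BM1}. In the opposite direction, \v Cesnavi\v cius \cite{Ce} used jumps of the generic stabilizer to show that base change fails for certain modular curves.

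We call $X$ {\it seminormal} if the complete local rings at the closed points of its geometric fibers have the form $k[[t_1,\dots,t_r]]/(t_it_j,\ i\ne j)$, and {\it nodal} if moreover $r\le2$ everywhere. Semistable curves are nodal. Near a node of a geometric fiber over $s$, the curve has an \'etale local equation $xy=a$ with $a\in\cO_{S,s}^{\rm sh}$. If $G$ is a finite group, the {\it ramification index} of a branch is the order of the group of automorphisms induced on it by its stabilizer. Our first theorem settles the problem for finite groups acting on semistable curves.

\begin{theorem}\label{thA}
Let a finite group $G$ act on a nodal $S$-curve $X$. Base change holds if and only if the following two conditions are satisfied.
\begin{itemize}
\item[(a)] For each generic point $\eta$ of a fiber, every $g\in G$ which fixes $\eta$ and acts trivially on $k(\eta)$ acts trivially on $\cO_{X,\eta}$.
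\item[(b)] For each geometric node $xy=a$, with ramification indices $m$ and $n$, the ideals $(a^m)$ and $(a^n)$ are equal.
\end{itemize}
If $S$ is reduced, {\rm(a)} implies {\rm(b)}.
\end{theorem}

Our second theorem has a hypothesis on the fibers alone, as in \cite{BM1}. A {\it generic stabilizer} is the stabilizer group scheme of a geometric generic point of a fiber.

\begin{theorem}\label{thB}
Let a finite flat $S$-group scheme $G$ act on a seminormal $S$-curve $X$. If $\Hom(H,\Ga)=0$ for every generic stabilizer $H$, then $X/G$ is flat over $S$ and base change holds.
\end{theorem}

For a constant group in characteristic $p$, the hypothesis says that $H$ has no quotient of order $p$. It allows perfect groups, the symmetric group $S_3$ when $p=3$, and also all linearly reductive group schemes. When $p$ divides the order of $H$, the symmetric functions are $p$-th powers on the corresponding component, so they no longer generate the invariants.

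No further $H$ can be allowed in Theorem \ref{thB} (Proposition \ref{sharp}). The hypothesis on the singularities is sharp in the following sense.

\begin{theorem}\label{thC}
Let $k$ be algebraically closed of characteristic $p>0$, and let $A_0$ be a smoothable reduced curve singularity over $k$ which is not seminormal. For some $n$ there is a proper curve over $k[\pi]/(\pi^n)$, whose closed fiber has $A_0$ as its only singularity, and an action of $\Z/p\Z$, free away from the singular point, for which base change fails.
\end{theorem}

This applies to every singular plane curve germ other than the node. We do not treat non-smoothable singularities. Nor do we give an exact criterion in the full generality of Theorem \ref{thB}; the direct analogue of Theorem \ref{thA} for group schemes is false (Remark \ref{alpha}).

In \S\ref{artin} we reduce the problem to the construction of one invariant for each branch, and we study deformations of a seminormal point. Theorems \ref{thB}, \ref{thA} and \ref{thC} are proved in \S\ref{semi}, \S\ref{nodal} and \S\ref{limits}. The consequences for deformation functors are drawn in \S\ref{defo}. A lemma on norms is left to the appendix.

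\section{Invariants over an artinian base}\label{artin}

\subsection{Reductions}
Let $X=\Spec\cA$ be affine over $S=\Spec R$, with coaction $\mu:\cA\to\cO(G)\otimes_R\cA$. For each $s\in S$, choose a flat local extension $\cO_{S,s}^{\rm sh}\to R_s$ of noetherian rings such that $R_s$ has algebraically closed residue field (\cite{EGA}, $0_{\rm III}$, 10.3.1). We use the following form of the exchange lemma (compare \cite{BM1}, \S3.1).

\begin{lemma}\label{exch}
i. Base change holds over $S$ if and only if it holds over all the artinian quotients of all the $R_s$. In that case $X/G$ is flat over $S$.\\
ii. If $R$ is artinian local with residue field $k$, base change holds if and only if $\cA^G\to(\cA\otimes k)^G$ is onto.
\end{lemma}
\begin{proof}
Let $M$ be the cokernel of $f\mapsto\mu(f)-1\otimes f$. The source and target of this map are $R$-flat. Hence, for any $R$-module $E$, the module $\Tor_1^R(M,E)$ is the cokernel of $\cA^G\otimes E\to(\cA\otimes E)^G$. So base change implies that $M$ is flat. Conversely, if $M$ is flat, then the image and kernel of the map are flat and commute with base change. This gives ii. Since $M$ is finite over the finitely generated $R$-algebra $\cA^G$, assertion i follows from the local criterion of flatness and faithfully flat descent.
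\end{proof}

For the rest of this section, $(R,\m)$ is artinian local with algebraically closed residue field $k$. The subscript $0$ denotes reduction modulo $\m$. In an induction on the length of $R$, $\eps$ is a nonzero element of $\m$ with $\eps\m=0$.

A {\it branch} $b$ at a closed point $P$ is a point of the normalization of $X_0$ above $P$. Let $G_b$ be the open and closed subgroup scheme of $G$ whose $k$-points are those fixing $b$. It acts on $A=\widehat\cO_{X,P}$ and on the complete field $k((t))$ of $b$. The invariants of $k((t))$ form a closed subfield of finite index $d_b$. This subfield equals $k((w))$ for any invariant $w$ of order $d_b$. For constant $G$, the integer $d_b$ is the ramification index.

\begin{lemma}\label{branch}
Suppose that for every branch $b$ at every closed point there is $u_b\in A^{G_b}$ whose reduction has order $d_b$ on $b$ and is zero on the other branches at that point. Then base change holds.
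\end{lemma}
\begin{proof}
After a finite flat local extension of $R$, we may assume that $G(R)\to G(k)$ is onto. We check Lemma \ref{exch}.ii after completing at a closed point of $X/G$. This replaces $\cA$ by the product of the rings $\widehat\cO_{X,P}$ over an orbit.

Let $f_0$ be an invariant of the reduction. Subtracting a constant, we may assume that it vanishes at the points of the orbit. On $b$ it is then the reduction of $\varphi_b(u_b)$ for some $\varphi_b\in TR[[T]]$. Extend $\varphi_b(u_b)$ by zero to the other factors. The sum $\sum_b\sum_g g\,\varphi_b(u_b)$ is an invariant lifting $f_0$. Here $b$ runs over representatives of the orbits of branches, and $g\in G(R)$ runs over representatives of $G(k)/G_b(k)$.
\end{proof}

\subsection{Generic points}
\begin{lemma}\label{generic}
Let $C$ be a $G(k)$-stable irreducible component of $X_0$. There is a smooth stable affine open set $U\subset X$, with $U_0$ a dense subset of $C$, which has the following properties. Put $V=U/G$.\\
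i. If base change holds for $U$, then $U\to V$ and $G\times U\to U\times_VU$ are finite and faithfully flat. In particular the stabilizer scheme is flat over $U$.\\
ii. If the generic stabilizer of $C$ has no nonzero homomorphism to $\Ga$, the same is true of the stabilizer of each closed point of $U_0$, and base change holds for $U$.
\end{lemma}
\begin{proof}
By generic flatness, choose $U$ so that the stabilizer scheme is flat over $U_0$. The quotient of $G_0\times U_0$ by this stabilizer is a finite flat equivalence relation on $U_0$. By \cite{SGA}, V.4.1, the morphisms $U_0\to U_0/G_0$ and $G_0\times U_0\to U_0\times_{U_0/G_0}U_0$ are therefore finite and faithfully flat. If base change holds, then $V$ is flat with closed fiber $U_0/G_0$, and i follows from the fiberwise criterion of flatness.

For ii, the Hochschild complex of $\cO(U_0)$ consists of finite modules over $\cO(U_0)^{G_0}$. After shrinking $U$, its $H^1$ is locally free and commutes with base change on $U_0/G_0$. A geometric fiber of $U_0\to U_0/G_0$ is a homogeneous space $G_\Omega/H$. By Shapiro's lemma, the corresponding fiber of $H^1$ is
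$$H^1(G_\Omega,\cO(G_\Omega/H))=H^1(H,\Omega)=\Hom(H,\Ga).$$
This vanishes at the generic point, hence everywhere. Now $\m\cO(U)$ has a finite filtration with quotients $\cO(U_0)$, so $H^1(G,\m\cO(U))=0$. Thus invariants lift, and Lemma \ref{exch} applies.
\end{proof}

\begin{lemma}\label{rigid}
Let $N$ be a finite flat $R$-group scheme with $\Hom(N_0,\Ga)=0$.\\
i. An action of $N_0$ on $k[[z]]$ with $\mu(z)\equiv z\bmod z^2$ is trivial.\\
ii. An action of $N$ on a flat $R$-module which is trivial modulo $\m$ is trivial.
\end{lemma}
\begin{proof}
In i, the first nonzero coefficient of $\mu(z)-z$ would be a homomorphism $N_0\to\Ga$. In ii, induction on the length gives $\mu(f)-f=\eps c$, where $c$ is a $1$-cocycle of $N_0$ with values in a trivial module. The coordinates of $c$ are homomorphisms to $\Ga$, so $c=0$.
\end{proof}

\subsection{Seminormal points}
Let $A=\widehat\cO_{X,P}$, and assume that $A_0=k[[t_1,\dots,t_r]]/(t_it_j,\ i\neq j)$. Lift $t_1+\dots+t_r$ to $s\in A$. Then $A$ is finite free over $R[[s]]$. Lifting idempotents, we see that its total ring of fractions is
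$$K=A[1/s]=\prod_{i=1}^rK_i,\qquad K_i=R((t_i)),$$
where $t_i$ now denotes the $i$-th component of $s$. We write $f|_i$ for the component of $f$ in $K_i$, and we put $K^-=\prod R[t_i^{-1}]$. The complex of flat $R$-modules
$$0\to R\to A\oplus K^-\to K\to0$$
is exact modulo $\m$, hence exact. So $A\cap K^-=R$, and there are elements $x_i\in A$ lifting $t_i\in A_0$ with $x_i-t_i\in K^-$.

For $j\ne i$, let $\alpha_{ij}\in\m$ be the constant term of $x_i|_j$. The product $(x_i-\alpha_{ij})(x_j-\alpha_{ji})$ belongs to $A\cap K^-$, so
\begin{equation}\label{axes}
(x_i-\alpha_{ij})(x_j-\alpha_{ji})=a_{ij}\in\m.
\end{equation}
Taking constant terms on a third branch $l$ gives
\begin{equation}\label{third}
a_{ij}=(\alpha_{il}-\alpha_{ij})(\alpha_{jl}-\alpha_{ji}).
\end{equation}
Such equations for deformations of the coordinate axes are classical (see \cite{St}). The derivation above follows the Krichever method (compare \cite{Po}).

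\begin{prop}\label{split}
Let $N$ be a finite flat $R$-group scheme acting on $A$, with $\Hom(N_0,\Ga)=0$. If $N_0$ preserves the first branch and acts trivially on it, then $x_1\in A^N$.
\end{prop}
\begin{proof}
Let $J$ be the set of branches which $N_0$ preserves and on which it acts trivially. By Lemma \ref{rigid}.ii, $N$ acts trivially on $K_j$ for $j\in J$.

Suppose first that $a_{1i}=0$ for all $i\notin J$. By (\ref{axes}), $x_1|_i\in R$ for these $i$. Hence $\mu(x_1)-x_1$ lies in $\cO(N)\otimes(A\cap K^-)=\cO(N)$. It vanishes on $K_1$, so it is zero.

It remains to show that $a_{1i}=0$ for $i\notin J$. We use induction on the length of $R$, the case $R=k$ being clear. By induction $a_{1i}=\eps b_i$ with $b_i\in k$, and by the preceding paragraph $x_1$ is invariant modulo $\eps$. By (\ref{axes}),
$$x_1|_i=\alpha_{1i}+\eps b_it_i^{-1}\qquad(i\notin J).$$
Suppose that an element of $N(k)$ sends $i$ to $l\ne i$. Then $l\notin J$, and invariance modulo $\eps$ gives $\alpha_{1l}\equiv\alpha_{1i}\bmod\eps$. By (\ref{third}), $a_{1i}\in\eps\m=0$.

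Otherwise $N$ acts on $K_i$. Since $\mu(x_1)-x_1\in\eps\,\cO(N)\otimes A$, we get
$$b_i\big(\mu(t_i^{-1})-t_i^{-1}\big)\in\cO(N_0)[[t_i]].$$
If $b_i\ne0$, this gives $\mu(t_i)\in t_i+t_i^2\cO(N_0)[[t_i]]$ on the closed fiber. Lemma \ref{rigid}.i then puts $i$ in $J$, a contradiction.
\end{proof}

\section{Base change theorems}

\subsection{Quotients of seminormal curves}\label{semi}
\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{exch} we may work over $R$ as in \S\ref{artin}. If $k$ has characteristic zero, $G$ is constant of invertible order and the result is clear. So let $k$ have characteristic $p>0$.

Fix a branch $b$ at $P$, lying on the component $C$, and put $A=\widehat\cO_{X,P}$. We construct the element $u_b$ of Lemma \ref{branch}. The points of the generic stabilizer of $C$ act trivially on $C$, so this stabilizer is contained in $G_b$. We may therefore assume $G=G_b$.

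Take $U\to V$ as in Lemma \ref{generic}. The extension $k(C)^{G(k)}/k(C)^{G_0}$ is purely inseparable and $G(k)$ fixes $b$. So $b$ is the only place of $k(C)$ above its restriction to $k(C)^{G_0}$, and $U\to V$ has degree $d=d_b$.

\smallskip
{\it Step 1: the equation of a general orbit.}
Choose $\xi\in U(R)$ such that every element of $G(k)$ fixing $\xi_0$ acts trivially on $C$. Let $H$ be the stabilizer of $\xi$, and let $Y=\Spec B$ be the fiber of $U\to V$ through $\xi$. By Lemma \ref{generic}, $H$ is flat, $\Hom(H_0,\Ga)=0$, the algebra $B$ is free of rank $d$, and the orbit map $G\to Y$ is faithfully flat.

Let $z$ be a coordinate vanishing along $\xi$. The action of $H$ on $R[[z]]$ has the form $\mu(z)=\chi z+\cdots$ for a character $\chi$. Since $\chi_0$ is trivial on $H(k)$, its order $q$ is a power of $p$. We claim:
\begin{equation}\label{gap}
\text{if $\textstyle\sum c_iz^i$ is $H$-invariant modulo $z^q$, then }c_1=\dots=c_{q-1}=0.
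\end{equation}
Indeed, the first nonzero $c_i$ with $0<i<q$ would satisfy $c_i(\chi^i-1)=0$. This is impossible, because $\cO(H)$ is free and $\chi^i-1$ is nonzero modulo $\m$. The same statement holds over $k$. Applying (\ref{gap}) to the functions on $V$, we find that $Y$ contains $\Spec R[z]/(z^q)$.

As $Y_0$ is a finite subscheme of a smooth curve over $k$, we can write $B=R[T]/(F)$ with $F=\sum f_nT^n$ monic of degree $d$. Suppose $q>1$. Let $R'=\cO(G)$ and let $g\in G(R')$ be the universal point. Translation by $g$ gives a closed immersion of $\Spec R'[z]/(z^q)$ into $Y_{R'}$. It sends $T$ to $\tau+z'$, where $\tau=T(g\xi)$ and $z'$ generates $(z)$. From $F(\tau+z')=0$ we see that the Hasse derivatives $F^{[i]}$ vanish at $\tau$ for $0<i<q$. They have degree less than $d$ and $B\to R'$ is injective, so they are zero:
$$\binom ni f_n=0\qquad(0<i<q).$$
If $q\nmid n$, take for $i$ the largest power of $p$ dividing $n$; this gives $f_n=0$. If $n=qn'>0$, then $\binom n{q/p}=pn'\binom{n-1}{q/p-1}$, and the last binomial coefficient is prime to $p$; this gives $pn'f_n=0$.

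Put $\varpi=p$ if $q>1$, and $\varpi=0$ if $q=1$. In both cases
\begin{equation}\label{Q}
F(T)=Q(T^q)\quad\text{with}\quad\varpi Q'=0.
\end{equation}
The subalgebra $D=R[T^q]\simeq R[Z]/(Q)$ of $B$ is free of rank $d/q$, and $B$ is free over $D$.

\smallskip
{\it Step 2: an invariant modulo $\varpi$.}
A bar denotes reduction modulo $\varpi$. Let $\bar X\to X'=\bar X^{(q)}$ be the relative $q$-th power Frobenius over $\bar R$ (the identity if $q=1$). The curve $X'$ is seminormal. The group scheme $\bar G$ acts on it through $\bar G\to\bar G^{(q)}$, and $\bar X\to X'$ is equivariant.

Let $N\subset\bar G$ be the stabilizer of the image $\xi'$ of $\xi$. The schematic image of $\bar Y$ in $X'$ is $\Spec\bar D$, and $\bar G\to\bar Y\to\Spec\bar D$ is faithfully flat. Hence $N$ is flat, and
$$\bar G/N=\Spec\bar D,\qquad N_0/H_0=\Spec k[z]/(z^q).$$
A homomorphism from $N_0$ to $\Ga$ or $\Gm$ which is trivial on $H_0$ defines an $H_0$-invariant function on $N_0/H_0$. By (\ref{gap}) it is trivial. It follows that $\Hom(N_0,\Ga)=0$. It also follows that $N_0$ acts trivially on the cotangent line at $\xi'_0$, since $H_0$ acts there by $\chi_0^q=1$.

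By Lemma \ref{rigid}.i, $N_0$ acts trivially on the complete local ring at $\xi_0'$. It therefore acts trivially on the function field of $C^{(q)}$, and so on the branch of $X'_0$ corresponding to $b$. Apply Proposition \ref{split} on $X'$ and pull back to $\bar X$. We obtain $v\in\bar A^N$ whose reduction has order $q$ on $b$ and is zero on the other branches.

\smallskip
{\it Step 3: a norm.}
The function $(h,\,\cdot\,)\mapsto v(h^{-1}\,\cdot\,)$ on $\bar G\times\Spec\bar A$ descends to $(\bar G/N)\times\Spec\bar A$. It defines $\bar\Phi\in\bar D\otimes\bar A$, invariant under the diagonal action of $\bar G$. Choose any lift $\Phi\in D\otimes A$ and put
$$u=\Nm_{D\otimes A/A}(\Phi).$$
By (\ref{Q}) and Lemma \ref{norm}.ii, $u$ does not depend on the lift, and this remains true after extending $R$.

We show that $u$ is invariant, although $G$ need not preserve $D$. Let $g\in G(R')$ again be the universal point. The element $g^*(T^q)=(g^*T)^q$ of $B\otimes R'$ is congruent modulo $\varpi$ to some $\phi\in D\otimes R'$. By Lemma \ref{norm}.i, $Q(\phi)=Q(g^*(T^q))=0$. So $Z\mapsto\phi$ defines an endomorphism $\gamma$ of $D\otimes R'$ which lifts the automorphism $g^*$ of $\bar D\otimes R'$. Since $\varpi$ is nilpotent, $\gamma$ is an automorphism. Now $(\gamma\otimes g^*)\Phi$ is another lift of $\bar\Phi$, whence
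$$g^*u=\Nm\big((\gamma\otimes g^*)\Phi\big)=u.$$

Finally, $u_0$ is the product of the values of $\Phi_0$ at the points of $\Spec D_0$, counted with multiplicity. It is thus a product of $d/q$ translates of $v_0$ by elements of $G(k)$. It has order $d$ on $b$ and is zero on the other branches. Lemma \ref{branch} completes the proof.
\end{proof}

\subsection{Quotients of nodal curves}\label{nodal}
Let $R$ be as in \S\ref{artin}. The next lemma is well known (see \cite{Mo}, \S3, and \cite{Ka}, \S2).

\begin{lemma}\label{unit}
Let $g$ be an $R$-automorphism of $A=R[[x,y]]/(xy-a)$, $a\in\m$, preserving each branch. Then $g(x)=\lambda x$ and $g(y)=\nu y$ for units $\lambda,\nu$ with $\lambda\nu\in R$.
\end{lemma}
\begin{proof}
If $R=k$, write $g(x)=x\lambda_1(x)$ and $g(y)=y\nu_1(y)$. Take $\lambda=\lambda_1(x)\nu_1(0)/\nu_1(y)$ and $\nu=\nu_1(y)\lambda_1(0)/\lambda_1(x)$.

In general, induction gives $g(x)=\lambda(x+\eps h)$ and $g(y)=\nu(y+\eps l)$, with $\lambda\nu\in R^\times$ and $h,l\in A_0$. Since $g(x)g(y)=a$, the element $xl+yh$ of $A_0$ is constant, hence zero. So $h=xh_1(x)$ and $l=yl_1(y)$. As $\eps xy=0$, the units
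$$\lambda\big(1+\eps(h_1(x)-l_1(y)+l_1(0))\big),\qquad \nu\big(1+\eps(l_1(y)-h_1(x)+h_1(0))\big)$$
have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Condition (a) says that the ideal of the fixed scheme $X^g$ is zero at $\eta$ whenever $\eta\in X^g$. Condition (b) says that $m=n$ or $a^{\min(m,n)}=0$. By faithful flatness and Krull's intersection theorem, both can be tested over the artinian quotients of the $R_s$. By Lemma \ref{exch}, it is thus enough to prove the equivalence over $R$ as in \S\ref{artin}.

Suppose base change holds, and let $C$ be a component of $X_0$. Over the smooth locus the translates of $C$ are disjoint, so base change holds there for the stabilizer of $C$ acting on $C$'s open set. By Lemma \ref{generic}.i, each $U^g$ is flat over $U$, hence open. This is (a).

From now on assume (a). Then an element of $G_b$ which is trivial on the branch $b$ is trivial on the corresponding factor of $K$, because $\cO_{X,\eta}$ is dense in that factor. At a smooth point, the product of the translates of a coordinate under the group induced by $G_b$ is an element $u_b$ as in Lemma \ref{branch}.

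At a node we have
$$A=R[[x,y]]/(xy-a)\subset K_1\times K_2=R((x))\times R((y)).$$
Let $\Gamma$ be the common stabilizer of the two branches and $\Delta_i$ the kernel of its action on $K_i$. We may assume $m=[\Gamma:\Delta_1]\le n=[\Gamma:\Delta_2]$. Choose a set $\Sigma_i$ of representatives of $\Gamma/\Delta_i$, and put
$$u=\prod_{g\in\Sigma_1}g(x),\qquad v=\prod_{g\in\Sigma_2}g(y).$$
The components $u|_1$ and $v|_2$ are invariant, and the reductions of $u$ and $v$ are as required in Lemma \ref{branch}. By Lemma \ref{unit}, $u=x^mw$ and $v=y^nw'$ with $w,w'$ units. Hence
$$u|_2=a^my^{-m}\,w|_2,\qquad v|_1=a^nx^{-n}\,w'|_1.$$

{\it Case $m=n$.} The cosets of $\Delta_1$ and of $\Delta_2$ form two partitions of $\Gamma$ into blocks of the same size. By Hall's marriage theorem we may take $\Sigma_1=\Sigma_2$. Then both components of $u$ and of $v$ are norms, so $u,v\in A^\Gamma$.

{\it Case $m<n$ and $a^m=0$.} Here $u|_2=0$ and $v|_1=0$, so again $u,v\in A^\Gamma$. By Lemma \ref{branch}, conditions (a) and (b) are therefore sufficient.

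{\it Case $m<n$ and $a^m\ne0$.} We show that base change fails. Replace $R$ by $R/a^m\m$, so that $\eps=a^m$ is nonzero and killed by $\m$. Since $m\ne n$, no element of $G$ exchanges the branches, and $A^\Gamma$ is a complete local ring of $X/G$. The element $u$ is invariant modulo $\eps$. If base change held, $u-\eps h$ would be invariant for some $h\in A_0$. Its second component is $\eps\,(y^{-m}w_0-h)|_2$. So $k((y))$ would contain a $\Gamma$-invariant of order $-m$. This is impossible, because nonzero invariants have order divisible by $n$. The equivalence is proved.

For the last assertion, assume (a) and $m<n$, and choose $g\in\Delta_1\setminus\Delta_2$. Write $g(y)-y=f(x)+\sum_{j\ge1}h_jy^j$. Some $h_j$ is a unit, for an index $j$ depending only on the closed fiber. The coefficient of $x^{-j}$ in $(g(y)-y)|_1=0$ is $h_ja^j$. Thus $a^j$ vanishes in every artinian quotient of $R_s$, hence in $\cO^{\rm sh}_{S,s}$. If $S$ is reduced, this gives $a=0$, and (b) holds.
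\end{proof}

\subsection{Sharpness of the hypotheses}\label{limits}
Here $k$ is algebraically closed of characteristic $p>0$.

\begin{prop}\label{sharp}
i. A finite $k$-group scheme $H$ with $\Hom(H,\Ga)\ne0$ is the generic stabilizer of an action on the projective line over $k[\eps]$ for which base change fails.\\
ii. Let a finite group $G$ act on an affine seminormal $k$-curve $X_0$. Base change holds for all equivariant deformations of $X_0$ over artinian rings if and only if no generic stabilizer has a quotient of order $p$.
\end{prop}
\begin{proof}
i. Take $\psi:H\to\Ga$ nonzero, and let $h$ act by $t\mapsto t+\eps\psi(h)$. Then $t$ is invariant modulo $\eps$ and has no invariant lift.

ii. One direction is Theorem \ref{thB}. For the other, let $C$ be a component whose generic stabilizer $\Delta$ has a quotient of order $p$, and let $G_C$ be the stabilizer of $C$. Let $\Theta$ and $\Theta_C$ be the modules of derivations of $\cO(X_0)$ and $k(C)$. Localize $H^1(G,\Theta)$ at the generic point of the image of $C$ in $X_0/G$. By Shapiro's lemma and the additive Hilbert 90, the result is
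$$H^1(G_C,\Theta_C)=\Hom(\Delta,\Theta_C)^{G_C/\Delta},$$
which is nonzero by Galois descent. So some cocycle $G\to\Theta$ restricts to a nonzero map $\Delta\to\Theta_C$. It defines an action on $X_0\otimes k[\eps]$ violating (a). The proof that (a) is necessary used only the smooth locus, so base change fails.
\end{proof}

The remaining examples come from a pinching construction. Let $R=k[\pi]/(\pi^n)$, and let $A$ be a flat complete local $R$-algebra such that $A_0$ is a reduced curve singularity with normalization $\prod k[[t_i]]$. Choose a parameter $s\in A$ such that $K_0=\prod k((t_i))$ is \'etale over $k((s))$. Then $K=A[1/s]$ is \'etale over $R((s))$, so $K=R\otimes_kK_0$. Put $\Lambda=\prod R[[t_i]]$ and $t=(t_i)$. Both $A$ and $\Lambda$ are $k[[s]]$-lattices in $K$, so for some $c\geq1$
$$t^c\Lambda\subset A\subset t^{-c}\Lambda .$$
Choose $\ell\ge2c$ prime to $p$, and define an automorphism of $K$ of order $p$ by
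\begin{equation}\label{sigma}
\sigma(t_i)=t_i(1+t_i^\ell)^{-1/\ell}.
\end{equation}
It acts trivially on $t^{-c}\Lambda/t^c\Lambda$, so it preserves $A$.

Formula (\ref{sigma}) is the action of $y\mapsto y+1$ at infinity on the Artin--Schreier curve $y^p-y=x^\ell$, with $y=t_i^{-\ell}$. Take one smooth projective copy of this curve for each branch, and let $L\subset K_0$ be the product of their function fields. Let $X_0$ be obtained by pinching the points at infinity to one point with local ring $A_0\cap L$. Define $X$ to be the trivial deformation away from this point, with local ring $A\cap(R\otimes L)$ at it. By density, the quotient of $R\otimes L$ by this local ring is $K/A$, which is $R$-flat. So $X$ is a proper flat deformation of $X_0$ with complete local ring $A$, and $\sigma$ acts on it.

\begin{remark}
Take $A=R[[x,y]]/(xy-\pi)$ with $n\ge2$. Use (\ref{sigma}) on one branch and the identity on the other. This gives an action on a semistable curve which satisfies (a) but not (b). So (b) cannot be omitted from Theorem \ref{thA}.
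\end{remark}

\begin{proof}[Proof of Theorem \ref{thC}]
Put $W=k[[\pi]]$. Smoothability means that $A_0=\cR/\pi\cR$ for a flat complete local noetherian $W$-algebra $\cR$ with geometrically regular generic fiber. Choose $s\in\cR$ as above. Then $\cR$ is finite free over $W[[s]]$, with discriminant $\delta$ not divisible by $\pi$.

Let $\cR'$ be the base change of $\cR$ by the Frobenius of $W$. It has regular generic fiber and reduced closed fiber, so it is normal. Since $\cR[1/\delta]$ is \'etale over $W[[s]]$, the relative Frobenius $\cR'\otimes_{W[[s^p]]}W[[s]]\to\cR$ becomes an isomorphism after inverting $\delta^p$. Let $\partial$ be $\partial/\partial s$ multiplied by a power of $\delta$ large enough that $\partial\cR\subset\cR$. By normality,
$$\ker\partial=\cR\cap\cR'[1/\delta^p]=\cR'.$$
Hence elements of $\ker\partial$ reduce to $p$-th powers of elements of $A_0$.

The Artin--Rees lemma over $W[[s^p]]$ gives an $n$ with $\partial\cR\cap\pi^n\cR\subset\pi\,\partial\cR$. Put $A=\cR/\pi^n\cR$ and apply the pinching construction. The kernel of $\partial$ on $K$ is $E=\prod R((t_i^p))$. By the choice of $n$, an element of $A\cap E$ is congruent modulo $\pi$ to an element of $\cR'$. So its reduction lies in $A_0^p$.

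As $A_0$ is not seminormal, there is $h\in\prod t_ik[[t_i]]$ outside $A_0$. High powers of $h$ lie in $A_0$. Replacing $h$ by some $h^{p^j}$, we may assume that $h\notin A_0$ and $h^p\in A_0$. Then $h^p\in A_0\cap E_0$ and $h^p\notin A_0^p$. So $A\cap E\to A_0\cap E_0$ is not onto.

Finally, $K^\sigma=\prod R((v_i))$, where $v_i=\prod_j\sigma^j(t_i)$ lies in $t_i^p(1+t_i^\ell k[[t_i]])$. The substitution $t_i^p\mapsto v_i$ is a bijection $E\to K^\sigma$. It preserves pole orders, and it changes elements of $t^{-c}\Lambda$ only by elements of $t^c\Lambda$. It therefore induces compatible bijections $A\cap E\to A^\sigma$ and $A_0\cap E_0\to A_0^\sigma$. Thus $A^\sigma\to A_0^\sigma$ is not onto, and base change fails.
\end{proof}

\begin{remark}\label{alpha}
For a group scheme, the analogue of (a) is flatness of the stabilizer at the generic points of the fibers. It is not sufficient, even for smooth curves. Let $R=k[\pi]/(\pi^{p+1})$ and $w=t^{p^2}$. Let $\alpha_{p^2}=\Spec R[z]/(z^{p^2})$ act on $R[t]$ by
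$$t\mapsto t+wz^p+\pi z;$$
this is an action because $w$ is fixed. Where $t$ is invertible, the stabilizer is defined by $z^p=-\pi z/w$. This equation implies $z^{p^2}=0$, so the stabilizer is flat of rank $p$ there.

The function $t^p$ is invariant modulo $\pi^p$, and $t^p-\pi^pt/w$ is invariant. An invariant lift $t^p+\pi^pf$, with $f\in k[t]$, would make $f+t/w$ invariant on the closed fiber. Then $f'+t^{-p^2}=0$, which is impossible. So base change fails.
\end{remark}

\section{Induction for deformation functors}\label{defo}
Let a finite group $G$ act on a seminormal curve $X_0$ over an algebraically closed field $k$ of characteristic $p>0$, and let $H$ be a normal subgroup. Write $\Def_G(X_0)$ for the functor of equivariant deformations over artinian local $W(k)$-algebras with residue field $k$. Restriction to $H$ is always defined. Induction was constructed in \cite{BM1} for generically free actions on semistable curves, and its local form on smooth curves is studied in \cite{By}.

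\begin{corollary}
i. If no generic stabilizer of the action of $H$ has a quotient of order $p$, then $X\mapsto X/H$ defines a morphism
$$\ind:\Def_G(X_0)\longrightarrow\Def_{G/H}(X_0/H).$$
ii. Let $X_0$ be nodal and the action arbitrary. The canonical map $X_0/H\to X/H$ makes $X/H$ a deformation of $X_0/H$ exactly when the action of $H$ on $X$ satisfies {\rm(a)} and {\rm(b)}. These conditions thus define the largest subfunctor of $\Def_G(X_0)$ on which induction is given by the quotient.
\end{corollary}
\begin{proof}
By Lemma \ref{exch}, $X/H$ is a deformation of $X_0/H$ if and only if base change holds for $H$. Apply Theorems \ref{thB} and \ref{thA}.
\end{proof}

\section{Appendix}
We prove the lemma used in Step 3 of \S\ref{semi}.

\begin{lemma}\label{norm}
Let $E$ be a $\Z_{(p)}$-algebra, let $Q\in E[Z]$ be monic of degree $e\geq1$ with $pQ'=0$, and put $D=E[Z]/(Q)$.\\
i. $Q(b+pc)=Q(b)$ for all $b,c$ in any commutative $E$-algebra.\\
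ii. $\Nm_{D/E}(b+pc)=\Nm_{D/E}(b)$ for all $b,c\in D$.
\end{lemma}
\begin{proof}
For $n\ge1$, the integer $pn$ divides $p^n$ in $\Z_{(p)}$. Since $nQ^{[n]}=(Q')^{[n-1]}$, we get $p^nQ^{[n]}=0$. Taylor's formula gives i.

By Euler's formula, $\Tr(c)$ is the coefficient of $Z^{e-1}$ in the remainder of $cQ'$ modulo $Q$. Hence $p\Tr=0$. Write $\Nm(1+Tc)=\sum\sigma_n(c)T^n$. Newton's identities
$$n\sigma_n(c)=\sum_{i=1}^n(-1)^{i-1}\sigma_{n-i}(c)\Tr(c^i)$$
give $pn\sigma_n(c)=0$. So $p^n\sigma_n(c)=0$ for $n\ge1$, and $\Nm(1+pc)=1$. This proves ii when $b$ is a unit.

In general, apply this case to $\lambda+b$ over $E[\lambda][1/\Nm(\lambda+b)]$, where $\lambda$ is an indeterminate. Since $\Nm(\lambda+b)$ is monic, the resulting identity holds in $E[\lambda]$. Setting $\lambda=0$ gives ii.
\end{proof}

\begin{thebibliography}{SGA3}
\bibitem[BM1]{BM1} J. Bertin, A. M\'ezard, {\it Induction and restriction in formal deformation of coverings}, arXiv:math/0205228.
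\bibitem[BM2]{BM2} J. Bertin, A. M\'ezard, {\it Problem of formation of quotients and base change}, Manuscripta Math. 115 (2004), 467--487.
\bibitem[By]{By} J. Byszewski, {\it Deformation functors of local actions}, arXiv:1112.0352.
\bibitem[Ce]{Ce} K. \v Cesnavi\v cius, {\it Coarse base change fails for some modular curves}, arXiv:1608.01249.
\bibitem[EGA]{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique III}, Publ. Math. IH\'ES 11 (1961).
\bibitem[Ka]{Ka} F. Kato, {\it Log smooth deformation and moduli of log smooth curves}, Internat. J. Math. 11 (2000), 215--232.
\bibitem[KM]{KM} N. Katz, B. Mazur, {\it Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton, 1985.
\bibitem[KL]{KL} S. Kleiman, K. L\o nsted, {\it Basics on families of hyperelliptic curves}, Compositio Math. 38 (1979), 83--111.
\bibitem[Mo]{Mo} S. Mochizuki, {\it The geometry of the compactification of the Hurwitz scheme}, Publ. RIMS 31 (1995), 355--441.
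\bibitem[Po]{Po} A. Polishchuk, {\it Moduli of curves, Gr\"obner bases, and the Krichever map}, arXiv:1509.07241.
\bibitem[SGA3]{SGA} M. Demazure, A. Grothendieck et al., {\it Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.
\bibitem[St]{St} J. Stevens, {\it The versal deformation of elliptic $m$-fold point curve singularities}, arXiv:2504.16569.
\end{thebibliography}

\end{document}
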